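\documentclass[10pt,fleqn]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\gb}{\nabla}
\newcommand{\tht}{\theta}
\newcommand{\tco}{\Theta}
\newcommand{\vtt}{\vartheta}
\newcommand{\dvtt}{\delta\vartheta}
\newcommand{\kpg}{\kappa_g}
\newcommand{\kpb}{\bar\kappa}
\newcommand{\kpe}{\kappa_\eta}
\newcommand{\EV}{{\sf E}\mkern 2mu}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}

\begin{document}

\title[BHT spectrum: a short proof]
{The Batchelor--Howells--Townsend spectrum:\\a short proof for large velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a passive tracer $\tht$ solving $-\Delta\tht+u\cdot\gb\tht=g$ on the two-dimensional torus, where the incompressible velocity $u$ has power-law amplitudes and random phases.
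Batchelor, Howells and Townsend predicted in 1959 that $|\hat\tht_k|^2\propto|k|^{-4}|\hat u_k|^2$ at large $|k|$.
Jolly and Wirosoetisno proved this in the mean, up to a controlled remainder, for velocities of any size.
We give a short proof of their theorem, built on one bound for spectral tails and the energy identity.
It removes the logarithms and one of the two terms from their remainder, and it applies from a wavenumber that is linear, rather than quadratic, in the velocity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Classical theory assigns different spectra to a passive tracer according to whether stirring or diffusion prevails.
Obukhov \cite{obukhov} and Corrsin \cite{corrsin} treated the part of the inertial range where diffusion is negligible, and Batchelor \cite{batchelor} the scales at which the velocity is smooth.
Where diffusion prevails, Batchelor, Howells and Townsend \cite[henceforth BHT]{bht} balanced it against the stirring of large-scale tracer gradients by small eddies.
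They found a tracer spectrum proportional to $k^{-4}E(k)$, with $E(k)$ the energy spectrum.
For Kraichnan's two-dimensional spectrum $E(k)\propto k^{-3}$ \cite{kraichnan67}, this is $k^{-7}$.

These predictions have been derived only for particular models.
Kraichnan \cite{kraichnan68} worked with velocities that decorrelate rapidly in time.
A cumulative form of Batchelor's law was proved for stochastically forced fluids in \cite{bbps}, and with deterministic driving in \cite{liss-mattingly}.
The BHT law was obtained by Jolly and Wirosoetisno for synthetic random velocities, first for small ones \cite{jw20,jw23} and then, in two dimensions, for those of any size \cite{jw24}.

The proof in \cite{jw24}, the only one known to us, divides the tracer into three parts.
The first is a Galerkin approximation $\tco$.
The second is constructed by an iteration, controlled through $L^\infty$ bounds on truncated Riesz-type operators whose proof takes a long appendix.
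The third requires further estimates of Agmon and Brezis--Gallou\"et type.

In this paper we prove the same theorem without the second and third constructions or the estimates behind them.
Two observations make this possible.
First, if wavenumbers are measured from the edge of a fixed disc rather than from the origin, the recursion for spectral tails closes by absorption.
This gives one bound for both $\tht$ and $\tco$ (Prop.~\ref{t:tail}).
Second, that bound and the energy identity already control $\tht-\tco$ at all wavenumbers, and the remainder is just $\Delta^{-1}(u\cdot\gb(\tht-\tco))$.

We take from \cite{jw24} the approximation $\tco$, the leading term, the high--low splitting of $u\cdot\gb\tht$ and the use of independence in \S\ref{s:vtt}; we quote none of its results in the proof.
The leading term is also the correction used in approximate inertial manifolds and postprocessed Galerkin methods \cite{fmt,gnt}.
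Lemma~\ref{t:basic} is standard Littlewood--Paley material \cite{bcd}.
Like \cite{jw24}, we say nothing about the Obukhov--Corrsin range, and we do not reach the transition wavenumber predicted classically.

\bigskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

All functions below are periodic on $[0,2\pi]^2$ with zero mean, and wavenumbers range over $\mathbb{Z}^2\setminus\{0\}$.
The tracer solves
\begin{equation}\label{q:tht}
   -\Delta\tht+u\cdot\gb\tht=g,
\end{equation}
with a real, non-random source
\begin{equation}\label{q:g}
   g(x)=\sum_{|k|<\kpg}\hat g_k\ex^{\im k\cdot x},\qquad 1\le\kpg<\infty.
\end{equation}

\noindent{\bf Notation:}
We write $\|\cdot\|_p$ for the $L^p$ norm, so that $\|v\|_2^2=4\pi^2\sum_k|\hat v_k|^2$, and $\|\hat v\|_1=\sum_k|\hat v_k|$.
The parts of $v$ with $|k|<\kappa$ and with $|k|\ge\kappa$ are $v^{<\kappa}$ and $v^{>\kappa}$.
Constants $c$ may change from line to line and depend only on the exponent $\beta$ introduced below.

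We need three elementary inequalities, proved in the Appendix.

\begin{lemma}\label{t:basic}
There is an absolute constant $c_0$ such that, for $r,t>0$ and whenever the right-hand sides are finite,
\begin{align}
   &\|\gb v^{>r}\|_2\le r^{-1}\|\Delta v^{>r}\|_2,\label{q:poi}\\
   &\|\gb v\|_\infty\le c\,r\|\gb v\|_2+c\sum_{n\ge0}2^nr\,\|\gb v^{>2^nr}\|_2,\label{q:bern}\\
   &\|(u\cdot\gb v)^{>r+t}\|_2\le\|u^{>t/2}\|_2\|\gb v\|_\infty+c_0\|u\|_\infty\|\gb v^{>r}\|_2.\label{q:prod}
\end{align}
\end{lemma}

Let $U>0$ and $k^\perp=(-k_y,k_x)$.
The velocity in \S\S\ref{s:steep}--\ref{s:pf} is
\begin{equation}\label{q:u}
   u(x)=\im U\sum_k|k|^{\beta-1}k^\perp X_k\ex^{\im k\cdot x},\qquad\beta<-2,
\end{equation}
and in \S\ref{s:marginal} it is
\begin{equation}\label{q:ukpe}
   u(x)=\im U\sum_{|k|<\kpe}|k|^{-3}k^\perp X_k\ex^{\im k\cdot x},\qquad 1<\kpe<\infty.
\end{equation}
As in \cite{jw24}, the $X_k$ are uniform on the unit circle and independent apart from the reality condition $X_{-k}=\overline{X_k}$.
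In particular, $\EV X_m\overline{X_n}=\delta_{mn}$ for all $m$ and $n$.

\section{Steep spectra: $\beta<-2$}\label{s:steep}

Since $|\hat u_k|=U|k|^\beta$, every realisation satisfies
\begin{equation}\label{q:ubd}
   U\le\frac{\|u\|_2}{2\pi}\le\|u\|_\infty
   \qquad\text{and}\qquad
   \|u^{>t}\|_2\le c\,Ut^{\beta+1}\quad\text{for }t>0,
\end{equation}
as well as $\|u\|_\infty\le\|\hat u\|_1\le c\,U$.

Incompressibility gives $(u\cdot\gb v,v)_{L^2}=0$, so \eqref{q:tht} has a unique solution in $H^1$ by the Lax--Milgram lemma.
As $u$ is bounded, elliptic regularity and Sobolev embedding give in turn $\Delta\tht\in L^2$, $\gb\tht\in L^4$, $\Delta\tht\in L^4$ and $\gb\tht\in L^\infty$.
We use only the finiteness of these norms.

Given $\kpb\ge\kpg$, we define $\tco=\tco^{<\kpb}$, $\vtt=\vtt^{>\kpb}$ and $\dvtt$ by
\begin{align}
   &-\Delta\tco+(u\cdot\gb\tco)^{<\kpb}=g,\label{q:tco}\\
   &\Delta\vtt=(u\cdot\gb\tco)^{>\kpb},\label{q:vtt}\\
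   &\tht=\tco+\vtt+\dvtt.\label{q:split}
\end{align}
Multiplying \eqref{q:tco} by $\tco$ gives $\|\gb\tco\|_2\le\|g\|_2$, so this finite linear system is uniquely solvable.
These are the functions called $\tco$, $\vtt^{(1)}$ and $\dvtt$ in \cite{jw24}.

For $\kappa\ge3\kpb$, we write $f\simeq h$ if $f=\ex^{M\kpb/\kappa}h$ with $|M|\le c$.
The ratio $f/h$ is then $1+O(\kpb/\kappa)$ and lies between two positive constants.
Our main result is:

\begin{theorem}\label{t:main}
Let $u$ and $g$ be as in \eqref{q:u} and \eqref{q:g}.
There is a constant $c_*=c_*(\beta)\ge1$ such that the following holds whenever
\begin{equation}\label{q:k0}
   \kpb\ge\kappa_0:=\max\{2\kpg,\;c_*\|u\|_\infty\}.
\end{equation}
For non-random $\kpb$ and all $\kappa\ge3\kpb$, the leading term obeys the BHT law
\begin{equation}\label{q:bht}
   \EV\|\gb\vtt^{>\kappa}\|_2^2\simeq\frac{\pi}{-2\beta}\,\kappa^{2\beta}\,U^2\,\EV\|\gb\tco\|_2^2.
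\end{equation}
For each realisation and all $\kappa\ge1$, the remainder satisfies
\begin{equation}\label{q:rem}
   \|\gb\dvtt^{>\kappa}\|_2\le c\,\kappa^\beta\,U\|\gb\tco\|_\infty
   \Bigl(U\kpb^{\beta+1}+\frac{\|u\|_\infty}{\max\{\kappa,\kpb\}}\Bigr),
\end{equation}
and moreover
\begin{equation}\label{q:ratio}
   \|\gb\tco\|_\infty\le c\,\kappa_0\|\gb\tco\|_2.
\end{equation}
\end{theorem}

\noindent
Let us check that this contains the main theorem of \cite[Thm.~3]{jw24}.
The cut-off there is
\begin{equation}\label{q:kjw}
   \kpb=2^{\lceil-2\beta-1\rceil}\max\bigl\{\kpg,\;\|u\|_\infty^2,\;c'(\beta)\|u\|_\infty^2\|u\|_2^{1/\beta}\bigr\},
\end{equation}
with $c'(\beta)$ an unspecified constant.
It is at least $2\kpg$.
It is also at least $c_*\|u\|_\infty$: use the first entry if $\|u\|_\infty\le1/c_*$, the second if $\|u\|_\infty\ge c_*$, and in between the third, with $\|u\|_2\le2\pi c_*$ and $c'(\beta)$ large.
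The remainder bound there is $\kappa^\beta(M_\vtt+M_\varphi)$, where $M_\varphi\ge0$ and
\[
   M_\vtt=c\,\|u\|_2\|\gb\tco\|_\infty\|u\|_\infty\log^2\kpb/\kpb.
\]
By \eqref{q:ubd}, our \eqref{q:rem} implies the stronger
\begin{equation}\label{q:rem2}
   \|\gb\dvtt^{>\kappa}\|_2\le c\,\kappa^\beta\|u\|_2\|\gb\tco\|_\infty\|u\|_\infty/\kpb.
\end{equation}

Two misprints in the arXiv version of \cite{jw24} affect this comparison.
The norm of the remainder is squared in the statement of its Thm.~3, though not in the proof or in its Thm.~4.
Also, its coefficient $4\pi^3$, in place of our $\pi$, belongs with $\sum_j|j|^2|\hat\tco_j|^2=\|\gb\tco\|_2^2/4\pi^2$.
Finally, the independence argument in \cite{jw24} treats $\kpb$ as non-random, which one arranges by replacing $\|u\|_\infty$ with the comparable $\|\hat u\|_1$.
A random $\kpb$ is covered by the remark in \S\ref{s:vtt}.

To call the remainder subdominant, one must compare $\|\gb\tco\|_\infty$ with $\|\gb\tco\|_2$.
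This step is left implicit in \cite{jw24} and is supplied by \eqref{q:ratio}.
For $\kappa\ge3\kpb$, the theorem gives
\begin{equation}\label{q:rel}
   \EV\|\gb\dvtt^{>\kappa}\|_2^2\le\varepsilon^2\,\EV\|\gb\vtt^{>\kappa}\|_2^2,
   \qquad
   \varepsilon=c\,U\max\{\kpg,U\}\,(\kpb^{\beta+1}+\kappa^{-1}).
\end{equation}
Thus $\varepsilon=O(1/\kpb)$ for given $U$ and $g$.
If $\kpb\ge U^2$, as in \eqref{q:kjw}, then
$\varepsilon\le c\,\kpg\min\{U,1\}(\kpb^{\beta+2}+\kpb/\kappa)$.
For given $g$ and $\kappa\gg\kpb$, this is small under the condition $\|\hat u\|_1\log^2\kpb/\kpb\ll1$ of \cite{jw24}, since that condition forces $U$ to be small or $\kpb$ to be large.

\section{Proof of Thm.~\ref{t:main}}\label{s:pf}

We first bound the tails of $\tco$ and $\tht$, then compute the mean spectrum of $\vtt$, and finally bound $\dvtt$.
The first and last steps are deterministic.
They use only that $u$ is bounded and incompressible, that \eqref{q:ubd} holds, and that $\beta\le-2$.

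We take $c_*\ge\max\{1,2^{1-\beta}c_0\}$, and no constant $c$ in this section depends on $c_*$.
Since
\begin{equation}\label{q:small}
   U\kappa^{\beta+1}\le\|u\|_\infty/\kappa\le1/c_*\qquad\text{for }\kappa\ge\kappa_0,
\end{equation}
we can make a factor $c\,U\kappa^{\beta+1}$ less than $\frac12$ by enlarging $c_*$.
We shall do so twice.

\subsection{Bounding $\tco$ and $\tht$}\label{s:tail}

\begin{prop}\label{t:tail}
Let $v$ be $\tco$ or $\tht$. Then for $\kappa\ge\kappa_0$,
\begin{equation}\label{q:tail}
   \kappa\,\|\gb v^{>\kappa}\|_2\le\|(u\cdot\gb v)^{>\kappa}\|_2\le c\,U\kappa^{\beta+1}\|\gb v\|_\infty.
\end{equation}
\end{prop}

\begin{proof}
For $|k|\ge\kpg$, the $k$th Fourier coefficient of $\Delta v$ either equals that of $u\cdot\gb v$ or vanishes.
By \eqref{q:poi}, the first inequality in \eqref{q:tail} therefore holds for all $\kappa\ge\kpg$.

For the second, let $R=\kappa_0/2\ge\kpg$ and $F(t)=\|(u\cdot\gb v)^{>R+t}\|_2$.
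We apply \eqref{q:prod} with $R+t/2$ and $t/2$ in place of $r$ and $t$, and then \eqref{q:ubd} and the first inequality.
With $A=c\,U\|\gb v\|_\infty$, this gives
\[
   F(t)\le At^{\beta+1}+\frac{c_0\|u\|_\infty}{R}\,F(t/2)\le At^{\beta+1}+2^\beta F(t/2)
   \qquad\text{for all }t>0.
\]
Hence $h(t)=t^{-\beta-1}F(t)$ satisfies $h(t)\le A+\frac12h(t/2)$.
Now $h$ is bounded on each interval $(0,T]$, because $F$ is bounded and $-\beta-1>0$.
Taking the supremum over that interval gives $h\le2A$.
It remains to put $t=\kappa-R\ge\kappa/2$.
\end{proof}

Inserting \eqref{q:tail} in \eqref{q:bern} with $r=\kappa_0$ and summing the geometric series, we find
\[
   \|\gb\tco\|_\infty\le c\,\kappa_0\|\gb\tco\|_2+c\,U\kappa_0^{\beta+1}\|\gb\tco\|_\infty.
\]
The last term is absorbed by \eqref{q:small}, which proves \eqref{q:ratio}.

\subsection{Computing $\vtt$}\label{s:vtt}

Let $\kpb$ be non-random and $|k|\ge\kappa\ge3\kpb$.
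By \eqref{q:vtt},
\begin{equation}\label{q:mode}
   \hat\vtt_k=U|k|^{-2}\sum_{|j|<\kpb}|k-j|^{\beta-1}(k^\perp\cdot j)\,X_{k-j}\hat\tco_j.
\end{equation}
The system \eqref{q:tco} involves only the $X_m$ with $|m|<2\kpb$, while $|k-j|>2\kpb$ in \eqref{q:mode}.
The phases in \eqref{q:mode} are thus independent of $\tco$, and the cross terms in $|\hat\vtt_k|^2$ have zero mean:
\begin{equation}\label{q:mean}
   \EV\|\gb\vtt^{>\kappa}\|_2^2
   =4\pi^2U^2\sum_{|j|<\kpb}\EV|\hat\tco_j|^2\sum_{|k|\ge\kappa}|k|^{-2}|k-j|^{2\beta-2}(k^\perp\cdot j)^2.
\end{equation}
Here $|k-j|\simeq|k|$.
The set $\{|k|\ge\kappa\}$ is invariant under $k\mapsto k^\perp$, and $(k^\perp\cdot j)^2+(k\cdot j)^2=|k|^2|j|^2$.
So the inner sum is
\begin{equation}\label{q:lattice}
   \simeq\sum_{|k|\ge\kappa}|k|^{2\beta-4}(k^\perp\cdot j)^2
   =\frac{|j|^2}2\sum_{|k|\ge\kappa}|k|^{2\beta-2}
   \simeq\frac{\pi}{-2\beta}\,|j|^2\kappa^{2\beta}.
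\end{equation}
The last step compares the sum with $\int|\xi|^{2\beta-2}\,\mathrm{d}\xi$ over the unit squares centred at its points.
On each square $|\xi|\simeq|k|$, and their union lies between $\{|\xi|\ge\kappa+1\}$ and $\{|\xi|\ge\kappa-1\}$.
Summing over $j$ gives \eqref{q:bht}.

\begin{remark}
Suppose that $\kpb$ is random and at most a non-random $K$, as when \eqref{q:kjw} is read literally.
For $\kappa\ge3K$, \eqref{q:mode} gives $\|\gb\vtt^{>\kappa}\|_2^2=\sum_{|j|,|l|<K}Q_{jl}\hat\tco_j\overline{\hat\tco_l}$.
Here $Q_{jl}=\sum_{|k|\ge\kappa}q_{jlk}X_{k-j}X_{l-k}$, with non-random coefficients $|q_{jlk}|\le c\,U^2|j||l||k|^{2\beta-2}$.
The $Q_{jj}$ are non-random and are given by \eqref{q:lattice}.
For $j\ne l$, the term with index $k$ is orthogonal to all others except the one with index $j+l-k$, so $\EV|Q_{jl}|^2\le c\,U^4|j|^2|l|^2\kappa^{4\beta-2}$.
As $|j||\hat\tco_j|\le\|g\|_2$, these terms contribute at most $c\,K^4U^2\|g\|_2^2\,\kappa^{2\beta-1}$ to the mean.
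Hence \eqref{q:bht} still holds with relative error $O(1/\kappa)$, the constant now depending also on $K$, $U$ and $g$.
\end{remark}

\subsection{Bounding $\dvtt$}\label{s:rem}

Let $\rho=\tht-\tco=\vtt+\dvtt$ and $H=\|\gb\tco\|_\infty+\|\gb\rho\|_\infty<\infty$.
Subtracting \eqref{q:tco} from \eqref{q:tht} gives
\begin{equation}\label{q:rho}
   -\Delta\rho+u\cdot\gb\rho=-\Delta\vtt,
   \qquad\text{that is,}\qquad
   \Delta\dvtt=u\cdot\gb\rho.
\end{equation}
We multiply the first form by $\rho$, and then use \eqref{q:poi}, \eqref{q:vtt} and Prop.~\ref{t:tail} for $\tco$:
\begin{equation}\label{q:energy}
   \|\gb\rho\|_2\le\|\gb\vtt\|_2\le\kpb^{-1}\|(u\cdot\gb\tco)^{>\kpb}\|_2\le c\,UH\kpb^\beta.
\end{equation}
For $\kappa\ge\kpb$ we have $\rho^{>\kappa}=\tht^{>\kappa}$, to which Prop.~\ref{t:tail} applies with $\|\gb\tht\|_\infty\le H$.
Together with \eqref{q:energy}, this yields
\begin{equation}\label{q:rhotail}
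   \|\gb\rho^{>\kappa}\|_2\le c\,UH\max\{\kappa,\kpb\}^\beta\qquad\text{for all }\kappa>0.
\end{equation}
Then \eqref{q:bern} with $r=\kpb$ gives
\begin{equation}\label{q:rhosup}
   \|\gb\rho\|_\infty\le c\,U\kpb^{\beta+1}H.
\end{equation}
By \eqref{q:small} the right-hand side is at most $H/2$, so $H\le2\|\gb\tco\|_\infty$.

We now use the second form of \eqref{q:rho}, with \eqref{q:poi} and with \eqref{q:prod} for $r=t=\kappa/2$.
Writing $m=\max\{\kappa,\kpb\}$, we obtain from \eqref{q:rhotail} and \eqref{q:rhosup}
\begin{align*}
   \|\gb\dvtt^{>\kappa}\|_2
   &\le\kappa^{-1}\|(u\cdot\gb\rho)^{>\kappa}\|_2\\
   &\le c\,U\kappa^\beta\|\gb\rho\|_\infty+c\,\kappa^{-1}\|u\|_\infty\|\gb\rho^{>\kappa/2}\|_2\\
   &\le c\,UH\bigl(\kappa^\beta\,U\kpb^{\beta+1}+\|u\|_\infty\kappa^{-1}m^\beta\bigr).
\end{align*}
Since $m\ge\kappa$ and $\beta+1<0$, we have $\kappa^{-1}m^\beta\le\kappa^\beta/m$.
This proves \eqref{q:rem}, and with it Thm.~\ref{t:main}.\qed

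\section{Marginal spectrum: $\beta=-2$ with cut-off}\label{s:marginal}

The velocity \eqref{q:ukpe} models Kraichnan's $k^{-3}$ range.
Its norm $\|\hat u\|_1$ grows like $U\log\kpe$, but this norm did not enter \S\ref{s:pf}, and \eqref{q:ubd} holds with $\beta=-2$ uniformly in $\kpe$.
We therefore also recover the second theorem of \cite[Thm.~4]{jw24}, with the coefficient normalised as in \eqref{q:bht}.

\begin{theorem}\label{t:marginal}
Let $u$ and $g$ be as in \eqref{q:ukpe} and \eqref{q:g}, and let $\kpb$ satisfy \eqref{q:k0} with $c_*=c_*(-2)$.
For non-random $\kpb$ and $3\kpb\le\kappa\le\kpe$,
\begin{equation}
   \EV\|\gb\vtt^{>\kappa}\|_2^2
   =\frac\pi4\,\kappa^{-4}\,U^2\,\EV\|\gb\tco\|_2^2\,
   \Bigl(1+O\Bigl(\frac{\kpb}{\kappa}+\frac{\kappa^4}{\kpe^4}\Bigr)\Bigr).
\end{equation}
For each realisation, \eqref{q:ratio} holds and, for all $\kappa\ge1$,
\begin{equation}
   \|\gb\dvtt^{>\kappa}\|_2\le c\,\kappa^{-2}\|u\|_2\|\gb\tco\|_\infty\|u\|_\infty/\kpb.
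\end{equation}
All constants are absolute.
\end{theorem}

\begin{proof}
Sections \ref{s:tail} and \ref{s:rem} apply unchanged.
In \eqref{q:mean}, the terms with $|k-j|\ge\kpe$ are now absent.
They have $|k|\ge\kpe-\kpb\ge\frac23\kpe$, so their total is at most $c\,\kpe^{-4}U^2\,\EV\|\gb\tco\|_2^2$.
\end{proof}

\noindent
The cut-off of \cite[Thm.~4]{jw24} satisfies \eqref{q:k0}, by the argument following \eqref{q:kjw}.
Although \eqref{q:k0} is linear in $\|u\|_\infty$, the factor $\kappa_0$ in \eqref{q:ratio} means that we prove the remainder to be relatively small only once $\kpb$ is well above $\kappa_0\|u\|_\infty$.
For comparison, the classical transition wavenumber is of order $U^{1/2}$.

\appendix
\section{Proof of Lemma~\ref{t:basic}}

Inequality \eqref{q:poi} follows from Parseval's identity.
For \eqref{q:bern}, we bound $\|\gb v\|_\infty$ by $\sum_k|k||\hat v_k|$ and apply Cauchy--Schwarz on the disc $|k|<r$ and on each shell $2^nr\le|k|<2^{n+1}r$.
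A disc $|k|<s$ contains at most $9s^2$ wavenumbers.

For \eqref{q:prod}, fix a smooth radial $\chi:\mathbb{R}^2\to[0,1]$ that equals $1$ for $|\xi|\le\frac12$ and $0$ for $|\xi|\ge1$.
Write $\chi(\xi)=\int_{\mathbb{R}^2}\phi(y)\ex^{-\im\xi\cdot y}\,\mathrm{d}y$ and $c_0=\|\phi\|_{L^1(\mathbb{R}^2)}$.
The field
\[
   w(x)=\int_{\mathbb{R}^2}\phi(y)\,u(x-y/t)\,\mathrm{d}y
\]
has Fourier coefficients $\chi(k/t)\hat u_k$.
Hence $\|w\|_\infty\le c_0\|u\|_\infty$ and $\|u-w\|_2\le\|u^{>t/2}\|_2$.
The product $w\cdot\gb v^{<r}$ has no modes with $|k|\ge r+t$, so
\[
   (u\cdot\gb v)^{>r+t}=\bigl((u-w)\cdot\gb v+w\cdot\gb v^{>r}\bigr)^{>r+t}.
\]
H\"older's inequality gives \eqref{q:prod}.\qed

\end{document}
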